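\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal inflation time for the quantum Euler equations]{The optimal time of Sobolev norm inflation for the quantum Euler equations on tori}
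\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the quantum Euler equations need in order to multiply a Sobolev norm of order $s>1$ by a factor $\cK$, while the density stays within $\delta$ of a constant. On $\T^d$, $d\ge2$, we construct smooth solutions doing so in time $C\e\delta^{-2}\cK^{1/(s-1)}$, where $\e$ is the semiclassical parameter. Density and velocity both grow.

For $d=2,3$ we prove a converse that holds uniformly over all smooth irrotational data. The dependence on $\cK$ is optimal up to a constant, and so is the dependence on $\delta$, outside a countable set of background densities.

The construction uses a resonant cascade for the cubic Schr\"odinger equation whose steps are switched by low frequency modes. The converse combines a rigidity property of wave functions of almost constant modulus, recent lossless Strichartz estimates, and a normal form for the period map.
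\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study irrotational solutions of the quantum Euler equations, or quantum hydrodynamic (QHD) system,
\begin{equation}\label{QHD}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho v)=0,\\
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\frac12\nabla\rho^2=\dfrac{\e^2}{2}\rho\nabla\Big(\dfrac{\Delta\sqrt\rho}{\sqrt\rho}\Big),
\end{cases}
\qquad x\in\T^d=(\R/2\pi\Z)^d,\quad d\ge2.
\end{equation}
Here $\rho>0$ is the density, $v$ is the velocity and $\e\in(0,1]$. The creation of small scales is measured by
\[
\|(\rho,v)\|_{M^s}:=\|\rho\|_{H^s}+\|v\|_{H^{s-1}},\qquad s>1.
\]
We are interested in solutions whose density remains close to a constant $m>0$:
\begin{equation}\label{close}
\sup_{t\in[0,T]}\|\rho(t)-m\|_{L^\infty}\le\delta .
\end{equation}

Giuliani and Scandone \cite[Theorem 1.1]{GS} showed that \eqref{close} does not prevent norm inflation. For $\sigma>0$ and large $\cK$ they found solutions whose $M^s$ norm grows by a factor $\cK$, with
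\begin{equation}\label{GSbound}
\delta\lesssim(\cK/\e)^{-\frac{\sigma}{s-1}},\qquad T\lesssim\e\,(\cK/\e)^{\frac{3(1+\sigma)}{s-1}}.
\end{equation}
For the energy variables $(\sqrt\rho,\sqrt\rho\,v)$ they obtained a time exponential in a power of $\cK/\e$ \cite[Theorem 1.2]{GS}. Our aim is to find the true time scale. The first main result is the construction.

\begin{theorem}\label{th:fast}
Let $d\ge2$, $m>0$, $s>1$. There is $C=C(m,s)$ with the following property. For all $\e,\delta\in(0,1]$ and $\cK\ge1$, system \eqref{QHD} has a smooth irrotational solution on $[0,T]\times\T^d$, with
\begin{equation}\label{time}
0<T\le C\,\e\,\delta^{-2}\,\cK^{\frac1{s-1}},
\end{equation}
which satisfies \eqref{close}, and for which each of the four norms
\[
\|\rho\|_{H^s},\qquad\|v\|_{H^{s-1}},\qquad\|\sqrt\rho\|_{H^s},\qquad\|\sqrt\rho\,v\|_{H^{s-1}}
\]
is positive at time $0$ and at least $\cK$ times larger at time $T$.
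\end{theorem}

Thus $3(1+\sigma)$ can be replaced by $1+2\sigma$ in \eqref{GSbound}, and the same time suffices for the energy variables. For fixed $\cK$ and $\delta$, the time is $O(\e)$ for every $s>1$. It was asked in \cite[Section 1.2]{GS} whether it is the density or the velocity that grows; for our solutions both do.

The second main result limits the speed of growth. We call $\lambda>0$ \emph{non-resonant} if it is neither rational nor a quadratic irrational. For $d\ge4$ fix any $\kappa>d/4$. Set
\begin{equation}\label{G}
\mathcal G_\lambda(T,\delta):=\begin{cases}
1+\delta^2T&\text{if } d\in\{2,3\}\text{ and $\lambda$ is non-resonant},\\
1+\delta T&\text{if } d\in\{2,3\},\text{ for the remaining }\lambda,\\
(1+T)^{\kappa}&\text{if } d\ge4.
\end{cases}
\end{equation}

\begin{theorem}\label{th:slow}
Let $d\ge2$, $m>0$, $\e\in(0,1]$, $s>1$ and $\lambda_0:=2m/\e^2$. There are $C,\delta_0>0$, depending only on $d,m,\e,s,\kappa$, such that every smooth irrotational solution of \eqref{QHD} on $[0,T]\times\T^d$ which satisfies \eqref{close} with $0<\delta\le\delta_0$ obeys
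\[
\|(\rho,v)(T)\|_{M^s}\le C\,\mathcal G_{\lambda_0}(T,\delta)^{s-1}\,\|(\rho,v)(0)\|_{M^s}.
\]
\end{theorem}

No bound on the velocity or on the energy is assumed. This is essential here, because the solutions of Theorem \ref{th:fast}, like those of \cite{GS}, have very large energy.

Let $T_*(\cK,\delta)$ be the infimum of the times in which a smooth irrotational solution satisfying \eqref{close} can multiply its $M^s$ norm by $\cK$. The two theorems give at once the following.

\begin{corollary}\label{cor}
Let $d\in\{2,3\}$ and fix $m,\e,s$. For each small $\delta$ we have $T_*(\cK,\delta)\asymp_\delta\cK^{1/(s-1)}$ as $\cK\to\infty$. If $2m/\e^2$ is non-resonant, then
\[
T_*(\cK,\delta)\asymp\delta^{-2}\,\cK^{\frac1{s-1}}
\]
uniformly for small $\delta$ and large $\cK$. In that case $\frac{1+2\sigma}{s-1}$ is the smallest possible exponent of $\cK$ for the time in \eqref{GSbound}, for every $\sigma>0$ and $s>1$.
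\end{corollary}

For $d=4$ and fixed small $\delta$ we likewise get $T_*=\cK^{1/(s-1)+o(1)}$.

\subsection{The NLS equation near plane waves}
Away from vacuum, the Madelung transform $u=\sqrt\rho\,e^{\ii\theta}$, $v=\e\nabla\theta$, relates \eqref{QHD} to the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\ii\e\partial_tu=-\tfrac{\e^2}2\Delta u+|u|^2u,
\end{equation}
see \cite[Section 2]{GS}. We derive the main results from two statements on wave functions. Below, $\|\cdot\|_{\ell^1}$ is the sum of the moduli of the Fourier coefficients.

\begin{theorem}\label{th:NLSfast}
Let $m>0$, $s>1$. For all $\e,\delta\in(0,1]$ and $\cK\ge1$ there are $T$ as in \eqref{time} and a smooth solution $u=\sqrt m\,e^{\ii\gamma(t)}(1+w)$ of \eqref{NLS} on $[0,T]\times\T^2$, with $\gamma$ real, such that
\[
\sup_{t\in[0,T]}\|w(t)\|_{\ell^1}\le\delta,\qquad\|w(0)\|_{H^s}\ge1,\qquad\|w(T)\|_{H^s}\ge\cK\|w(0)\|_{H^s}.
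\]
Moreover, at the times $0$ and $T$,
\begin{equation}\label{balanced}
\min\big\{\|\Re w\|_{H^s},\|\Im w\|_{H^s}\big\}\ge\tfrac12\|w\|_{H^s}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:NLSslow}
Let $d\ge2$, $\lambda_0>0$, $s>1$, let $\delta>0$ be small enough and $|\lambda-\lambda_0|\le\delta$. Let $T\ge2$, and let $u=|u|e^{\ii\theta}$, with $\theta$ real, smooth and periodic in $x$, be a smooth solution on $[0,T]\times\T^d$ of
\begin{equation}\label{GP}
\ii\partial_tu+\Delta u=Vu,\qquad V:=\lambda(|u|^2-1).
\end{equation}
If $\|u\|_{L^2}=1$ and $\big||u|-1\big|\le\delta$, then
\[
\|u(T)\|_{H^s}\le C\,\mathcal G_{\lambda_0}(T,\delta)^{s-1}\|u(0)\|_{H^s},\qquad C=C(d,\lambda_0,s,\kappa).
\]
\end{theorem}

Apart from the classical facts in the appendix, we use one external result, and only for the upper bounds on growth. It is the lossless Strichartz estimate conjectured by Bourgain \cite{Bou}:
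\begin{equation}\label{Str}
\|e^{\ii t\Delta}f\|_{L^p([0,2\pi]\times\T^d)}\le C_{p,d}\|f\|_{L^2(\T^d)},\qquad 2\le p<\tfrac{2(d+2)}d .
\end{equation}
We take it from two recent preprints: \cite[Theorem 1.5]{Wave} for $d=2$, and \cite[Corollary 1.5]{Dec} for general $d$. For $d=2,3$ we only need $p\le36/11$.

\medskip\noindent\textbf{Earlier results on the growth of Sobolev norms.}
Arbitrarily large growth for the cubic NLS on $\T^2$ is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Guardia and Kaloshin \cite{GK} obtained it in polynomial time. Growth near finite gap tori was proved in \cite{GHHMP}, and the polynomial time near plane waves in \cite{GS}.

The closest results to ours are due to Chen. In \cite{Chen1} he constructs $H^s$ solutions on $\T^2$ whose norm tends to infinity; for $s\ge2$ they may start in any $H^s$ neighbourhood of any plane wave. The note \cite{Chen2}, with proofs in \cite{Chen3}, announces two further results:
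\begin{itemize}
\item a smooth solution with $\|u(t)\|_{H^s}=t^{s-1+o(1)}$ along a sequence of times, starting near any small function of one variable;
\item the bound $\|u(t)\|_{H^s}\le C(s,u_0)(1+t)^{s-1}$ on $\T^2$, which removes a loss in \cite{PTV}.
\end{itemize}
After rescaling, the first should give the time $\cK^{1/(s-1)+o(1)}$ for \eqref{QHD} at fixed $\e$ and $\delta$. Theorem \ref{th:fast} removes the $o(1)$ and gives the dependence on $\e$ and $\delta$. The second gives no lower bound on $T_*$, since its constant depends on the datum. Theorem \ref{th:slow} is uniform in the datum, contains the gain $\delta^2$, and covers $d=3$. Chen's results are stronger in another respect: they concern a single orbit with small data, while our data are large and depend on $\cK$.

\subsection{Open problems}
For the countably many resonant values of $2m/\e^2$, we only place the dependence on $\delta$ between $\delta^{-1}$ and $\delta^{-2}$. For $d\ge5$ we only place the optimal exponent of $\cK$ between $\frac4{d(s-1)}$ and $\frac1{s-1}$. We do not claim that the dependence on $\e$ in \eqref{time} is optimal. Finally, we do not know whether one smooth solution satisfying \eqref{close} can grow like $t^{s-1}$ for all large $t$ and all $s>1$.

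\medskip\noindent\textbf{Notation.}
The torus carries its probability measure, and $\Pi f:=f-\int f$. We write $D=-\ii\nabla$, and $f_{>N}$ for the sharp projection of $f$ to the frequencies $|n|>N$. The operators $\Delta_N$ are the homogeneous Littlewood--Paley blocks, and $\|f\|_*:=\sup_N\|\Delta_Nf\|_{L^\infty}$. The operator $S_N$ is a smooth cutoff, equal to $1$ for $|n|\le N/2$ and to $0$ for $|n|\ge N$. The relation $A\asymp B$ means $A\lesssim B\lesssim A$.

\section{Proof of the main results}

Here we deduce Theorems \ref{th:fast} and \ref{th:slow} from Theorems \ref{th:NLSfast} and \ref{th:NLSslow}. We start with two comparisons between norms.

\begin{proposition}\label{pr:equiv1}
There is $\delta_1(s)>0$ such that the following holds. Let $u=\sqrt m\,e^{\ii\gamma}(1+w)$, where $\|w\|_{L^\infty}\le\delta_1$, $\|w\|_{H^s}\ge1$, and \eqref{balanced} holds. Then $\|\rho\|_{H^s}$, $\|\sqrt\rho\|_{H^s}$, $\e^{-1}\|v\|_{H^{s-1}}$ and $\e^{-1}\|\sqrt\rho\,v\|_{H^{s-1}}$ are all $\asymp_{m,s}\|w\|_{H^s}$.
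\end{proposition}

\begin{proof}
Let $\theta=\arg(1+w)$. The functions $|1+w|^2-1-2\Re w$, $|1+w|-1-\Re w$ and $\theta-\Im w$ vanish to second order at $w=0$. By \eqref{Moser} they are $O(\delta_1\|w\|_{H^s})$ in $H^s$, and so is the mean of $w$. By \eqref{prod}, the same bound holds for $(|1+w|-1)\nabla\theta$ in $H^{s-1}$. The means of $\rho$ and $\sqrt\rho$ are $O(1)=O(\|w\|_{H^s})$. The claim now follows from \eqref{balanced}.
\end{proof}

\begin{proposition}\label{pr:equiv2}
Let $u=|u|e^{\ii\theta}$ be smooth, with $\theta$ periodic and $\frac12\le|u|\le2$. Then
\[
\big\||u|^2\big\|_{H^s}+\|\nabla\theta\|_{H^{s-1}}\lesssim\|u\|_{H^s}.
\]
The reverse inequality holds if $\||u|-1\|_{L^\infty}+\|\theta\|_*$ is small enough.
\end{proposition}

\begin{proof}
For the first claim apply \eqref{Moser} and \eqref{prod} to $\nabla\theta=\Im(u^{-1}\nabla u)$. For the second, put $f=\log|u|+\ii\theta$ and apply \eqref{prod} to $\nabla u=u\nabla f$. This gives
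\[
\|u\|_{H^s}\lesssim1+\|\nabla f\|_{H^{s-1}}+\|f\|_*\|u\|_{H^s}.
\]
The last term is absorbed, and $1+\|\log|u|\|_{H^s}\lesssim\||u|^2\|_{H^s}$ by \eqref{Moser}.
\end{proof}

Hypothesis \eqref{close} does not mention the phase, but the dynamics forces it to be almost affine at every small scale. For a ball $B\subset\R^d$, let $\ell_B$ be the $L^2(B)$ projection of $\theta$ on the affine functions, and set
\[
\osc(\theta,B):=\Big(\frac1{|B|}\int_B|\theta-\ell_B|^2\Big)^{1/2}.
\]

\begin{proposition}[Rigidity]\label{pr:rigid}
There is $C=C(d)$ such that the following holds for small $\delta>0$. Let $u=|u|e^{\ii\theta}$ be smooth on $[0,T]\times\T^d$, with $\theta$ smooth and periodic, and assume
\[
\big||u|-1\big|\le\delta,\qquad|\ii\partial_tu+\Delta u|\le\delta .
\]
Then $\osc(\theta(t),B)\le C\sqrt\delta$ for all $t\in[0,T]$ and all balls of radius at most $r_0:=\min\{1,\sqrt{T/2}\}$.
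\end{proposition}

\begin{proof}
Otherwise there is a sequence of examples, whose index we omit, in which the oscillation exceeds a number $\eta$ with $\eta\to0$ and $\delta/\eta^2\to0$.

\smallskip\noindent\textbf{Step one: normalization.}
The supremum of the oscillation over times and centres is continuous in the radius and tends to $0$ with it. Take the first radius $r\le r_0$ at which it equals $\eta$, and a time $t_0$ and a centre where it is attained. Passing to $\bar u(T-t)$ if needed, we may assume $[t_0,t_0+r^2]\subset[0,T]$.

Translate, rescale parabolically, and apply a Galilean transformation and a constant phase. We obtain $u$ on $[0,1]\times\R^d$ satisfying the two assumed inequalities, with $\osc(\theta(t),B)\le\eta$ for all balls of radius at most $1$. Writing $\ell_t$ for the affine projection of $\theta(t)$ on the unit ball $B_1$, we also have
\begin{equation}\label{contra}
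\ell_0=0,\qquad\osc(\theta(0),B_1)=\eta .
\end{equation}

By Lemma \ref{le:camp}, $\|\theta(t)-\ell_t\|_{L^4(B_2)}\lesssim\eta$. Hence for fixed real $\psi\in C_c^\infty(B_2)$,
\[
\int\psi\,\Im u=\int\psi\,\ell_t+O(\eta+\|\ell_t\|^3),\qquad
\frac{d}{dt}\int\psi u=\ii\int\Delta\psi\,(u-1)+O(\delta)=O(\eta+\|\ell_t\|).
\]
Finitely many $\psi$ determine an affine function, so $\|\ell_t\|\lesssim\eta+\|\ell_t\|^3+\int_0^t\|\ell_{t'}\|\,dt'$. By continuity and Gronwall's lemma, $\|\ell_t\|\lesssim\eta$ on $[0,1]$.

Therefore $W:=(u-1)/\eta$ is bounded in $L^\infty_tL^4(B_2)$. Expanding $|u|^2=1+O(\delta)$, we find, uniformly,
\begin{equation}\label{RW}
R:=\Re W/\eta=-\tfrac12|W|^2+o(1),\qquad(\ii\partial_t+\Delta)W=o(\eta).
\end{equation}
In particular $\Re W\to0$ in $L^2$. Along a subsequence $W\rightharpoonup\ii\vartheta$ with $\vartheta$ real, and the equation gives $\partial_t\vartheta=\Delta\vartheta=0$. The equation also makes $W$ weakly equicontinuous in time, so $W(0)\rightharpoonup\ii\vartheta$.

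\smallskip\noindent\textbf{Step two: strong convergence.}
Let $g=\chi\,(W-\ii\vartheta)$, with real $\chi\in C_c^\infty((0,1)\times B_2)$. Then $g\rightharpoonup0$, and $\langle\xi\rangle^{-1}(\tau+|\xi|^2)\widehat g(\tau,\xi)$ is bounded in $L^2$. Up to a constant factor, $\iint g^2=\iint\widehat g(\tau,\xi)\widehat g(-\tau,-\xi)$. Since
\[
\big|\tau+|\xi|^2\big|+\big|-\tau+|\xi|^2\big|\ge|\tau|+|\xi|^2,
\]
the region $|\tau|+|\xi|^2\ge L\ge1$ contributes $O(L^{-1/2})$. Its complement contributes $o(1)$ by dominated convergence. Thus $\iint g^2\to0$. As $\Re g\to0$ in $L^2$, it follows that $g\to0$ in $L^2$. By \eqref{RW}, $R\to-\vartheta^2/2$ in distributions.

\smallskip\noindent\textbf{Step three: the contradiction.}
With $I:=\Im W/\eta$, the equation in \eqref{RW} reads
\[
\partial_tR+\Delta I=o(1),\qquad\partial_tI-\Delta R=o(1).
\]
Eliminating $I$ and passing to the limit gives $0=(\partial_t^2+\Delta^2)\vartheta^2=4|\nabla^2\vartheta|^2$. So $\vartheta$ is affine.

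For $\psi\in C_c^\infty(B_2)$ put $G=\int\psi R$ and $H=\int\Delta\psi\,I$. Then $G$ and $H'$ are bounded, and $G'=-H+o(1)$. Hence $H$ is bounded, and the functions $G$ are uniformly Lipschitz on $[0,1]$. It follows that $G(0)\to-\frac12\int\psi\vartheta^2$, that is, $\int\psi|W(0)|^2\to\int\psi\vartheta^2$.

Together with the weak convergence, this gives $W(0)\to\ii\vartheta$ in $L^2(B_1)$. Since $|\theta-\Im u|\lesssim\theta^2+\delta$, the function $\theta(0)/\eta$ converges in $L^2(B_1)$ to the affine function $\vartheta$. This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fast}]
Apply Theorem \ref{th:NLSfast} with $c\delta$ and $\cK/c$ in place of $\delta$ and $\cK$, where $c=c(m,s)$ is small. The Madelung transform of $u$ is a smooth irrotational solution of \eqref{QHD}, and $|\rho-m|\le3mc\delta\le\delta$. Proposition \ref{pr:equiv1}, used at the times $0$ and $T$, gives the growth of the four norms. For $d\ge3$ we regard the solution as independent of $x_3,\dots,x_d$.
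\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slow}]
Since $\partial_tv$ is a gradient, the mean $\bar v$ of $v$ is constant. Also $\|(\rho,v)\|_{M^s}\asymp|\bar v|+\|(\rho,v-\bar v)\|_{M^s}$. By Galilean invariance we may therefore assume $\bar v=0$, so that $v=\e\nabla\theta$ with $\theta$ periodic.

Let $\bar\rho=\int\rho$ and take $\e t/2$ as the new time, still calling the final time $T$. After adding a function of time to $\theta$, the function $u=\sqrt{\rho/\bar\rho}\,e^{\ii\theta}$ solves \eqref{GP} with $\lambda=2\bar\rho/\e^2=\lambda_0+O(\delta)$. Moreover $\|u\|_{L^2}=1$, and $|u|-1$ and $V$ are $O(\delta)$. Put $X_0=\|(\rho,v)(0)\|_{M^s}$.

If $T\ge2$, Proposition \ref{pr:rigid} and Lemma \ref{le:camp} give $\|\theta(0)\|_*\lesssim\sqrt\delta$. We conclude by Proposition \ref{pr:equiv2} and Theorem \ref{th:NLSslow}.

If $T<2$, we remove the large scales of the phase first. Let $N=1/r_0\asymp T^{-1/2}$ and $\vartheta_0=S_N\theta(0)$. Proposition \ref{pr:rigid} and Lemma \ref{le:camp} give
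\[
\|\theta(0)-\vartheta_0\|_*+T\|\nabla^2\vartheta_0\|_{L^\infty}\lesssim\sqrt\delta .
\]
By characteristics, $\partial_t\vartheta+|\nabla\vartheta|^2=0$ has a smooth solution on $[0,T]$ with datum $\vartheta_0$. The field $b=\nabla\vartheta$ satisfies $\partial_tb+2b\cdot\nabla b=0$ and $T\|\nabla b\|_{L^\infty}\lesssim1$. By \eqref{KP},
\[
\|b(t)\|_{H^{s-1}}\lesssim X_0,\qquad\|b(t)\|_{H^{s+1}}\lesssim X_0/T .
\]
The function $\tilde u=e^{-\ii\vartheta}u$ solves $\ii\partial_t\tilde u+\Delta\tilde u+2\ii b\cdot\nabla\tilde u+\ii(\operatorname{div}b)\tilde u=V\tilde u$. As $|\tilde u|\le2$, estimates \eqref{Moser} and \eqref{KP} yield
\[
\tfrac{d}{dt}\|\tilde u\|_{H^s}\lesssim T^{-1}\big(\|\tilde u\|_{H^s}+X_0\big).
\]
Proposition \ref{pr:equiv2} gives $\|\tilde u(0)\|_{H^s}\lesssim X_0$, hence $\|\tilde u(T)\|_{H^s}\lesssim X_0$. Applying it again to $\tilde u(T)$ and adding $b(T)$, we obtain $\|(\rho,v)(T)\|_{M^s}\lesssim X_0$.
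\end{proof}

\section{Fast growth of Sobolev norms for the NLS equation}

This section contains the proof of Theorem \ref{th:NLSfast}.

\medskip\noindent\textbf{Idea and plan of the proof.}
At high frequency, NLS is governed by interactions among the vertices of rectangles. We move the energy through the squares $\{(1+\ii)^j\ii^k\}_{k\in\Z_4}$. Two adjacent vertices of one square merge into a vertex of the next, and the fourth vertex of the rectangle lies near the origin. We keep that vertex excited and call it a \emph{pump}. The $j$-th transfer then takes a time of order roughly $2^{j/2}$, instead of $2^j$.

These squares, the assistance of a background mode, and the idea of scheduling the transfers appear in Chen's work \cite{Chen1,Chen2}, where the couplings come from an integrable one-dimensional solution. The generic placement of rectangles and the symmetry reduction follow \cite{CKSTT}.

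To avoid any loss in the time, we cancel the nonlinear frequency of each pump exactly. We also separate consecutive transfers by a \emph{switch} made of low frequency modes, which opens briefly at a preset time. Its clock is the perfect state transfer chain of \cite{CDEL}. Assembling a cascade from such gates is in the spirit of \cite{Tao}.

\subsection{The \texorpdfstring{$\Lambda$}{Lambda} set}
A finite set $\Lambda\subset\Q^2$ is \emph{admissible} if no three of its points are collinear and every right triangle in $\Lambda$ is contained in a rectangle of $\Lambda$.

\begin{lemma}\label{le:geo}
Let $\Lambda$ be admissible. Each of the following operations preserves admissibility and creates no rectangle other than the indicated one.
\begin{enumerate}
\item Add a rational point outside a suitable finite union of lines and circles. No rectangle is created.
\item Let $x,y\in\Lambda$ be distinct and not a diagonal of a rectangle. Add $z$ and $z'=x+y-z$, where $z$ is a rational point of the circle with diameter $xy$, with finitely many exceptions. This creates $xzyz'$.
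\item Let $x,y\in\Lambda$ be distinct and not a side of a rectangle. Add $z=x+\varsigma(y-x)^\perp$ and $z'=y+\varsigma(y-x)^\perp$, where $\varsigma\in\Q$, with finitely many exceptions. This creates $xzz'y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points which are collinear with two given points $w,w'$, or form a right triangle with them, lie on three lines and on the circle with diameter $ww'$. This proves (1).

In (2), the circle contains no point of $\Lambda$ besides $x,y$, by admissibility and the hypothesis. So it differs from all the above curves with $\{w,w'\}\ne\{x,y\}$, and meets them in a finite set. Consider next a triple $z,z',w$ with $w\in\Lambda$. A right angle at $w$ forces $w\in\{x,y\}$. A right angle at $z$ or $z'$ puts $w$ on a tangent, which happens for finitely many $z$. Collinearity also happens for finitely many $z$, because the centre of the circle is not in $\Lambda$.

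In (3), the line on which $z$ moves contains no point of $\Lambda$ besides $x$. Since no three points are collinear, it is one of the above curves only for $\{w,w'\}=\{x,y\}$. The same holds for $z'$. For a triple $z,z',w$, a right angle at $z$ or $z'$ forces $w\in\{x,y\}$. A right angle at $w$, or collinearity, is a nontrivial polynomial condition on $\varsigma$.
\end{proof}

A \emph{cluster} $x$ is a family of four points $x^k$, $k\in\Z_4$. Fix integers $J\ge j_0$ and $R_j\ge1$. The set $\Lambda$ consists of the origin, a cluster $b_{J+1}$, and, for $j_0\le j\le J$, the clusters
\[
a_j,\ b_j,\qquad c_j,\ \tilde c_j,\ p_j,\ \tilde p_j,\qquad y_{j,r}\ (0\le r\le R_j),\qquad e_{j,r},\ f_{j,r}\ (1\le r\le R_j).
\]
We prescribe the following rectangles, listed by their two diagonals:
\[
\begin{array}{lll}
\text{switch:}&\{b_j^k,p_j^k\},\ \{a_j^k,y_{j,0}^k\},&k\in\Z_4,\\[2pt]
\text{clock:}&\{y_{j,r-1}^k,e_{j,r}^k\},\ \{y_{j,r}^k,f_{j,r}^k\},&k\in\Z_4,\\[2pt]
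\text{merger:}&\{a_j^k,a_j^{k+1}\},\ \{b_{j+1}^k,c_j^k\},&k\in\Z_4,\\[2pt]
\text{tuning:}&\{x^k,\tilde x^{k+2}\},\ \{x^{k+2},\tilde x^k\},&k=0,1,\quad x\in\{c_j,p_j\}.
\end{array}
\]
Identify $\R^2$ with $\mathbb C$. The \emph{nominal position} of $a_j^k$ and $b_j^k$ is $(1+\ii)^j\ii^k$, and that of every other point is $0$.

\begin{proposition}\label{pr:Lambda}
There is an admissible set $\Lambda$ of distinct points as above, whose rectangles are exactly the prescribed ones, and whose points lie within distance $1$ of their nominal positions.
\end{proposition}

\begin{proof}
Start from $\{0\}$ and add $b_{j_0}$ by operation (1) of Lemma \ref{le:geo}. For each $j$ in turn, proceed as follows.
\begin{itemize}
\item Add $p_j$ by (1), and create the switch rectangles by (2).
\item For $r=1,\dots,R_j$, add $e_{j,r}$ by (1), and create the clock rectangles by (2).
\item Create the merger rectangles by (2), and the tuning rectangles by (3).
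\end{itemize}
The pair used in (2) or (3) never lies in an earlier rectangle.

The nominal positions satisfy all the rectangle relations, possibly in degenerate form, and rational points are dense on the circles involved. So if the existing points are within $\varrho$ of their nominal positions, the new ones can be taken within $10\varrho$. There are finitely many operations, so it suffices to start with $\varrho$ small.
\end{proof}

\subsection{Effective finite dimensional model}
Up to a common phase, the resonant system of NLS on $\Lambda$ is
\begin{equation}\label{res}
\ii\dot z_n=-|z_n|^2z_n+2\sum z_{n'}z_{n''}\bar z_{n^*}.
\end{equation}
The sum runs over the rectangles containing $n$; the vertex $n^*$ is opposite to $n$, and $n',n''$ are adjacent to it. The origin lies in no rectangle and decouples.

\begin{proposition}\label{pr:model}
There are absolute constants $j_0,C$ such that the following holds for all $J\ge j_0$. For suitable $R_j$, system \eqref{res} has a solution on $\Lambda\setminus\{0\}$ with $\sup_t\|z(t)\|_{\ell^1}\le C$, whose datum is supported in $|n|\le C$, and such that
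\[
|z_n(T_J)|\ge2^{-J/2}/4\quad\text{for }n\in b_{J+1},\qquad\text{at some time }0<T_J\le C2^{J/2}.
\]
\end{proposition}

\begin{proof}
Implicit constants in this proof are absolute; in particular they do not depend on $j_0$, which is taken large.

\smallskip\noindent\textbf{Step one: reduction and conservation laws.}
We give the four points of a cluster the same amplitude, denoted by the name of the cluster. For $x\in\{c_j,p_j\}$ we have $\ii\dot{\tilde x}=(2|x|^2-|\tilde x|^2)\tilde x$, so $|\tilde x|$ is constant. We take $|\tilde x|^2=g_j^2/2$, with $g_j>0$ chosen below. Omitting the index $j$ and writing $E_r=2e_r\bar f_r$, system \eqref{res} becomes
\begin{equation}\label{model}
\begin{aligned}
\ii\dot a&=-|a|^2a+4b_{j+1}c\,\bar a+2p\bar y_0\,b,&
\ii\dot b&=-|b|^2b+2a_{j-1}^2\bar c_{j-1}+2\bar py_0\,a,\\
\ii\dot c&=(g^2-|c|^2)c+2a^2\bar b_{j+1},&
\ii\dot p&=(g^2-|p|^2)p+2ay_0\bar b,\\
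\ii\dot e_r&=-|e_r|^2e_r+2y_r\bar y_{r-1}f_r,&
\ii\dot f_r&=-|f_r|^2f_r+2y_{r-1}\bar y_re_r,
\end{aligned}
\end{equation}
together with
\begin{equation}\label{clock}
\ii\dot y_r=-|y_r|^2y_r+E_ry_{r-1}+\bar E_{r+1}y_{r+1}+2bp\bar a\,\mathbf 1_{r=0}.
\end{equation}
Terms involving clusters that do not exist are zero.

Let $\alpha_j=2^{-j/2}$. Initially $b_{j_0}=\alpha_{j_0}$, all the other $a_j,b_j$ vanish, and $c_j=p_j=g_j$. The sum $\sum2^j(|a_j|^2+|b_j|^2)=1$ is conserved, so $|a_j|,|b_j|\le\alpha_j$. The quantity
\[
Q_j:=|a_j|^2+\sum_{i>j}2^{i-j}(|a_i|^2+|b_i|^2)\le\alpha_j^2
\]
measures the energy beyond the $j$-th switch. It satisfies
\begin{equation}\label{Qdot}
Q_j(0)=0,\qquad\dot Q_j=4\Im(p\bar y_0\,b\bar a).
\end{equation}
By direct differentiation, the following quantities are conserved:
\begin{equation}\label{cons}
|p|^2+Q_j,\quad 2|c|^2-Q_j+|a|^2,\quad\sum_r|y_r|^2-Q_j,\quad|e_r|^2+|f_r|^2,\quad|e_r|^2+\sum_{r'\ge r}|y_{r'}|^2 .
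\end{equation}

\smallskip\noindent\textbf{Step two: parameters.}
Set
\[
L_j=2^{\min\{j,\,J+j_0-j\}/200},\qquad g_j=L_j^{-1},\qquad R_j=\lceil L_j^{24}\rceil,\qquad h_j=\frac{L_j^{-10}}{g_j\alpha_j}.
\]
Then $\alpha_j\le L_j^{-100}$, $L_{j+1}\asymp L_j$, and $\sum_jL_j^{-1}\lesssim2^{-j_0/200}$. Define
\[
t_{j_0}=0,\qquad t_{j+1}=t_j+h_j+\frac{\log L_j}{g_j\alpha_j},\qquad\nu_j=\frac1{t_{j+1}}.
\]
The numbers $2^{j/2}L_j\log L_j$ grow at least geometrically, so $\nu\asymp g\alpha/\log L$. In particular $T_J:=t_{J+1}\le C(j_0)2^{J/2}$.

The $j$-th switch is to open during $I=[t_j,t_j+h]$, whose midpoint we call $t^*$. Let $\mathsf H$ be the symmetric tridiagonal matrix with zero diagonal and entries $\mathsf H_{r,r-1}=\Gamma_r:=\nu\sqrt{r(R+1-r)}\le\nu R$. The system $\ii\dot\phi=\mathsf H\phi$ has the solution
\begin{equation}\label{phi}
\phi_r(t)=\binom Rr^{1/2}(\cos\nu t)^{R-r}(-\ii\sin\nu t)^r,\qquad\phi(0)=(1,0,\dots,0).
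\end{equation}
Define $S>0$ and the pulse $\beta$ by
\[
\beta(t):=2gS\cos^R\!\big(\nu(t-t^*)\big)\mathbf 1_I(t),\qquad\int\beta\,dt=\frac\pi2 .
\]
Since $\nu h\asymp L^{-10}/\log L\gg R^{-1/2}$, we have $S\asymp\nu\sqrt R/g\asymp\alpha L^{12}/\log L$. Hence $\alpha\le S\le g$ and $S^2\le\nu$. We complete the initial datum by
\[
y_r(0)=S\phi_r(-t^*),\qquad e_r(0)=f_r(0)=\sqrt{\Gamma_r/2}.
\]

By \eqref{cons}, at all times
\begin{equation}\label{apriori}
\big||c|^2-g^2\big|+\big||p|^2-g^2\big|\lesssim\alpha^2,\qquad\|y\|_{\ell^2}\lesssim S,\qquad|E_r|\le\Gamma_r,\qquad\big||e_r|^2-|f_r|^2\big|\lesssim S^2 .
\end{equation}
The clusters with index $j$ therefore have $\ell^1$ norm $\lesssim\alpha+g+\sqrt R\,S+R\sqrt{\nu R}\lesssim L_j^{-1}$. Summing over $j$ gives the $\ell^1$ bound.

\smallskip\noindent\textbf{Step three: the switches.}
We claim that
\begin{equation}\label{switch}
\sup_{[0,t_{j+1}]}\big(|c-g|+|p-g|\big)\lesssim\alpha\log L,\qquad\int_0^{t_{j+1}}|2p\bar y_0-\beta|\,dt\lesssim L^{-11}.
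\end{equation}
By \eqref{model} and \eqref{apriori}, $|\dot c|+|\dot p|\lesssim\alpha^2g$, which gives the first bound. Next,
\[
\ii\dot E_r=(|f_r|^2-|e_r|^2)(E_r+4y_r\bar y_{r-1}),
\]
so $|E_r-\Gamma_r|\lesssim S^2R$ on $[0,1/\nu]$. Thus \eqref{clock} is the system $\ii\dot y=\mathsf Hy$ with two sources. One is $O(S^3R)$ in $\ell^2$. The other is $O(\alpha^2g)$ and acts only on $y_0$.

By \eqref{phi}, the $(0,0)$ entry of $e^{-\ii t\mathsf H}$ is $\cos^R\nu t$, and $0\le\cos^Rx\le e^{-Rx^2/2}$ for $|x|\le1$. Duhamel's formula gives
\[
\big|y_0(t)-S\cos^R\!\big(\nu(t-t^*)\big)\big|\lesssim\frac{S^3R}{\nu}+\frac{\alpha^2g}{\nu\sqrt R},\qquad0\le t\le1/\nu .
\]
Multiplied by $g/\nu$, the right side is $\lesssim\alpha L^{62}+L^{-12}\log^2L\lesssim L^{-11}$. The part of $2gS\cos^R(\nu(t-t^*))$ on $[0,1/\nu]\setminus I$ has integral $\lesssim\sqrt R\,e^{-R(\nu h)^2/8}\lesssim L^{-11}$. Replacing $g$ by $p$ costs $O(\alpha L\log L)$. This proves \eqref{switch}.

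\smallskip\noindent\textbf{Step four: one transfer.}
Let $x_j=|b_j(t_j)|/\alpha_j$, and assume $x_j\ge3/4$. By \eqref{Qdot} and \eqref{switch}, $\sqrt{Q_j(t_j)}\lesssim\alpha L^{-11}$.

On $I$ the pair $(a,b)$ solves $\ii\dot a=\beta b$, $\ii\dot b=\beta a$, up to sources whose $L^1(I)$ norm is $\lesssim\alpha L^{-11}+g\alpha^2h\lesssim\alpha L^{-10}$. This linear system is unitary, and it exchanges $|a|$ and $|b|$ because $\int\beta=\pi/2$. By \eqref{switch} for the index $j+1$, the next switch contributes $O(\alpha L^{-11})$ to $\dot b_{j+1}$ in $L^1(0,t_{j+1})$. Writing $a_*=a(t_j+h)$, we get
\[
|a_*|\ge\alpha(x_j-CL^{-10})\ge\alpha/2,\qquad|b_{j+1}(t_j+h)|\lesssim\alpha L^{-10}.
\]

On $[t_j+h,t_{j+1}]$, again by \eqref{switch}, the pair $(a,b_{j+1})$ solves
\[
\ii\dot A=4gB\bar A,\qquad\ii\dot B=2gA^2,
\]
up to sources of $L^1$ norm $\lesssim\alpha L^{-11}$. The exact solution starting from $(a_*,0)$ is
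\[
A=\frac{a_*}{\cosh\zeta},\qquad B=-\frac{\ii a_*^2}{\sqrt2\,|a_*|}\tanh\zeta,\qquad\zeta=2\sqrt2\,g|a_*|(t-t_j-h).
\]
On $\{|A|,|B|\le\alpha\}$ the vector field has Lipschitz constant $8g\alpha$ for the norm $|A|+|B|$. Errors are therefore amplified at most by $L^8$, and $(a,b_{j+1})=(A,B)+O(\alpha L^{-2})$. At time $t_{j+1}$ we have $\zeta\ge\log L$, so $\tanh\zeta\ge1-2L^{-2}$. Hence
\[
x_{j+1}\ge x_j-CL_j^{-2}.
\]
Since $x_{j_0}=1$, a large absolute $j_0$ gives $x_j\ge3/4$ for all $j\le J+1$, by induction.
\end{proof}

\subsection{Approximation argument and conclusion of the proof of Theorem \ref{th:NLSfast}}
By Propositions \ref{pr:Lambda} and \ref{pr:model}, the norm $(\sum|n|^{2s}|z_n|^2)^{1/2}$ grows by a factor $\gtrsim_s2^{(s-1)J/2}$ on $[0,T_J]$. Choose $J$ so that this factor is at least $2\cK$ and $2^{J/2}\lesssim_s\cK^{1/(s-1)}$. Dilate $\Lambda$ into $\Z^2$; this does not change the factor. Let $\eta=c\sqrt m\,\delta$, with $c$ a small absolute constant, and put
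\[
Z(\tau,x)=e^{-2\ii\mathfrak m\tau}\Big(\sqrt m\,e^{\ii m\tau}+\eta\sum_{n\in\Lambda\setminus\{0\}}z_n(\eta^2\tau)e^{\ii n\cdot x}\Big),
\]
where $\mathfrak m$ is the conserved mass of the bracket.

For a large integer $q$ write $u(t,x)=U(t/\e,qx)$, $\Omega=\e^2q^2/2$ and $U=e^{\ii\Omega\tau\Delta}Y$. Equation \eqref{NLS} becomes
\[
\ii\dot Y_n=\sum_{n_1-n_2+n_3=n}e^{2\ii\Omega\tau(n_1-n_2)\cdot(n_3-n_2)}\,Y_{n_1}\bar Y_{n_2}Y_{n_3}.
\]
Since $H^s(\T^2)$ is an algebra, the right side is locally Lipschitz on $H^s$, uniformly in $\Omega$ and $\tau$. Evaluate it at $Z$. By admissibility and \eqref{res}, the non-oscillating terms add up to $\ii\dot Z$. There are finitely many other terms, and their primitives are $O(1/\Omega)$ by integration by parts. By Gronwall's lemma, the solution with $Y(0)=Z(0)$ exists on $[0,\eta^{-2}T_J]$ for large $q$, is smooth, and converges uniformly to $Z$ in $H^s\subset\ell^1$ as $q\to\infty$.

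Thus $u=\sqrt m\,e^{\ii\gamma(t)}(1+w)$ with $w(t,x)=W(t,qx)$. Up to $o(1)$ in $H^s$, the function $W$ is supported on $\Lambda\setminus\{0\}$, with Fourier coefficients of modulus $c\delta|z_n(\eta^2t/\e)|$. In particular $\|w\|_{\ell^1}\le\delta$.

No three points of $\Lambda$ are collinear and $0\in\Lambda$, so $\Lambda\setminus\{0\}$ contains no pair $\pm n$. Hence $\|\Re W\|_{\dot H^s}$ and $\|\Im W\|_{\dot H^s}$ both equal $2^{-1/2}\|W\|_{\dot H^s}+o(1)$. Finally, $q^{-s}\|w\|_{H^s}=\|W\|_{\dot H^s}+o(1)$, and likewise for the real and imaginary parts. All the claims follow for large $q$, with $T=\e\eta^{-2}T_J$. \qed

\section{Upper bounds on the growth for the NLS equation}

We now prove Theorem \ref{th:NLSslow}. Constants may depend on $d,\lambda_0,s,\kappa$.

\medskip\noindent\textbf{Idea and plan of the proof.}
We estimate the mass that crosses the frequency $N$ during one period $2\pi$. Relative to the mass already at comparable or higher frequencies, it is $O(\|\nabla u\|_{L^2}/N)$. This follows from \eqref{Str} and from an integration by parts related to the modified energies of \cite{PTV,Chen2}. The leading part of the flux is cubic in the perturbation. For non-resonant $\lambda_0$ it averages out over many periods, which gains a factor $\delta$.

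\medskip
As $|u|\le2$, estimate \eqref{Moser} gives $\|u(t)\|_{H^s}\le e^{C|t-t'|}\|u(t')\|_{H^s}$. So we may assume $T\ge20$. Let $t_k=1+2\pi k$ and $I_k=[t_k,t_{k+1}]$, and let $k_*$ be the largest index with $t_{k_*}\le T-1$. It suffices to bound $\|u(t_{k_*})\|_{H^s}$. Put
\[
X:=\|u(0)\|_{H^s}\ge1,\qquad\mu(N):=\sup_{t_0\le t\le t_{k_*}}\|u(t)_{>N}\|_{L^2}.
\]
On an interval $I=I_k$, $k<k_*$, we use the norm
\[
\|f\|_{\cX}:=\|f(t_k)\|_{L^2}+\|(\ii\partial_t+\Delta)f\|_{L^1_tL^2_x}.
\]
By Duhamel's formula and \eqref{Str}, it controls $L^\infty_tL^2_x$, and $L^p(I\times\T^d)$ for $2\le p<2(d+2)/d$. Bounded Fourier multipliers act boundedly on $\cX$.

A product of at most three factors $S_{N/4}u$ or $S_{N/4}\bar u$ has no frequency above $N$. Since $u$ is bounded, it follows that
\begin{equation}\label{tame}
\|u_{>N}\|_{\cX}\lesssim\mu(N/8),\qquad\|\nabla u\|_{\cX}\lesssim\sup_t\|\nabla u(t)\|_{L^2}\lesssim\|\nabla u(0)\|_{L^2}+\delta .
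\end{equation}
The last step uses the conservation of $\int|\nabla u|^2+\frac\lambda2(|u|^2-1)^2$.

\subsection{Size of the perturbation}

\begin{lemma}\label{le:size}
Let $d\le3$. Then $\|\Pi u(t)\|_{L^2}\lesssim\delta$ on $[0,T]$. Moreover, let $\gamma_k=\arg\int u(t_k)$ and $w=e^{-\ii\gamma_k}u-1$. On $I_k$ the mean of $w$ and its time derivative are $O(\delta^2)$, and $\|w\|_{L^{36}(I_k\times\T^d)}\lesssim\delta$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr:rigid} and Lemma \ref{le:camp}, $\|\Pi u(t)\|_{L^{72}}\lesssim\sqrt\delta$. Since $\int V=0$,
\begin{equation}\label{mean}
\Big|\int u\Big|^2=1-\|\Pi u\|_{L^2}^2,\qquad\frac d{dt}\int u=-\ii\int V\,\Pi u .
\end{equation}
Fix a time $t'$, and define $w$ using the phase of $\int u(t')$. For $|t-t'|\le10$, \eqref{mean} shows that $w$ has mean $O(\delta)$. So $\|w(t)\|_{L^{72}}\lesssim\sqrt\delta$. As $2\Re w=-|w|^2+O(\delta)$, we get
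\begin{equation}\label{Rew}
\|\Re w(t)\|_{L^{36}}\lesssim\delta .
\end{equation}

By Duhamel's formula, $\Pi w(t)=e^{\ii(t-t')\Delta}\Pi w(t')+O_{L^2}(\delta)$. The square of a free wave of mean zero integrates to zero over $\T^d$ and a time period. Its real part therefore carries half of its squared $L^2_{t,x}$ norm, and \eqref{Rew} gives $\|\Pi u(t')\|_{L^2}\lesssim\delta$. Inserting this in \eqref{mean} gives the bounds on the mean.

Now take $t'=t_k$ and $y=\varphi(t)\Pi w$, where $\varphi$ is real, equals $1$ on $I_k$, and is supported within distance $1$ of it. Then $F=(\ii\partial_t+\Delta)y$ is $O(\delta)$ in $L^\infty_tL^2_x$, and has compact support in time. Let $\Pi_\pm$ project on positive and negative time frequencies; these operators are bounded on $L^{36}$ by the theorem of M.~Riesz. We have
\[
\Pi_+y=-\Pi_+\int_0^\infty e^{-\sigma|D_t|}e^{\sigma\Delta}F\,d\sigma .
\]
On functions of mean zero, $e^{\sigma\Delta}\colon L^2\to L^{36}$ has norm $\lesssim\sigma^{-3/4}e^{-\sigma/2}$. So $\|\Pi_+y\|_{L^{36}}\lesssim\delta$. Finally $\overline{\Pi_-y}=\Pi_+(2\Re y-y)$, and we conclude by \eqref{Rew}.
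\end{proof}

\subsection{The flux of mass}
Let $P=\chi(-\Delta/N^2)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[4,\infty)$.

\begin{lemma}\label{le:two}
Let $2<p<2(d+2)/d$ and $r=p/(p-2)$, and set $\|W\|_{\cY}:=\|W\|_{L^\infty}+\|\partial_tW\|_{L^r+L^1_tL^\infty_x}$ on $I\times\T^d$. For every interval $I'\subset I$,
\[
\Big|\int_{I'}\langle[P,W]f,f\rangle\,dt\Big|+\Big|\int_{I'}\!\int Wf\,Pf\,dx\,dt\Big|\lesssim N^{-2}\|W\|_{\cY}\|f\|_{\cX}^2 .
\]
\end{lemma}

\begin{proof}
Write
\[
\chi(a/N^2)-\chi(b/N^2)=\frac{a-b}{N^2}\int_0^1\chi'\Big(\frac{\varsigma a+(1-\varsigma)b}{N^2}\Big)d\varsigma
\]
and apply Fourier inversion to $\chi'$. This gives $[P,W]=[-\Delta,B_W]$, where
\[
B_W=N^{-2}\int e^{\ii\sigma\Delta}We^{\ii\sigma'\Delta}\,d\nu(\sigma,\sigma')
\]
and the measure $\nu$ has total variation $O(1)$.

The derivative of $\langle B_Wf,f\rangle$ is the sum of $\ii\langle[P,W]f,f\rangle$, of $\langle B_{\partial_tW}f,f\rangle$, and of two terms containing $(\ii\partial_t+\Delta)f$. Integrate over $I'$. The boundary terms and the last two terms are $\lesssim N^{-2}\|W\|_{L^\infty}\|f\|_{\cX}^2$. The term with $\partial_tW$ is bounded by H\"older's inequality, since $e^{\ii\sigma\Delta}$ is an isometry of $\cX$.

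For the second integral, argue in the same way with
\[
\int_0^\infty\!\!\int W\,(e^{\sigma\Delta}f)(e^{\sigma\Delta}Pf)\,dx\,d\sigma .
\]
The free evolution contributes $-\ii\int WfPf$ to its derivative, and $e^{\sigma\Delta}P$ has norm at most $e^{-\sigma N^2}$ on $\cX$.
\end{proof}

Until Section \ref{sec:end} we assume $d\le3$, and we use Lemma \ref{le:two} with $p=r=3$. Set
\[
N_0:=(X/\delta)^{1/s},\qquad A:=\delta N_0\ge\delta .
\]
Interpolating between $\|\Pi u(0)\|_{L^2}\lesssim\delta$ and $\|u(0)\|_{H^s}=X$, and using \eqref{tame}, we get $\|\nabla u\|_{\cX}\lesssim A$.

On $I=I_k$, the function $w$ of Lemma \ref{le:size} solves
\[
\ii\partial_tw+\Delta w=\lambda(w+\bar w)+\cN_2(w)+\cN_3(w),\qquad\cN_2=\lambda(w^2+2|w|^2),\quad\cN_3=\lambda|w|^2w .
\]
As in \cite{FGL,GS}, we diagonalize the linear part. For $n\neq0$ let
\[
\omega_n=\sqrt{|n|^4+2\lambda|n|^2},\qquad\beta_n=\frac{\lambda}{\omega_n+|n|^2+\lambda},\qquad z=\Pi w+\beta(D)\Pi\bar w .
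\]
We have $\sup\beta_n<1$ and $\beta_n\lesssim|n|^{-2}$. So $z$ and $\Pi w$ have comparable $L^2$ norms on every symmetric set of frequencies. With $\cN=\cN_2+\cN_3$, a computation gives $\ii\partial_tz=\omega(D)z+\Pi\cN-\beta(D)\Pi\bar\cN$. Hence
\begin{equation}\label{flux}
\frac d{dt}\langle Pz,z\rangle=\Phi_3(w)+\Phi_4(w),\qquad
\Phi_{i+1}(f):=2\Im\big\langle\cN_i(f)-\beta\overline{\cN_i(f)},\,P(f+\beta\bar f)\big\rangle .
\end{equation}

Fix $N\ge N_0$, write $\mu=\mu(N/512)$, and assume $\mu>0$; otherwise the estimate \eqref{rec} that we are after is trivial. Define
\[
\tn f:=A^{-1}\|\langle D\rangle f\|_{\cX}+\mu^{-1}\|f_{>N/8}\|_{\cX},\qquad\Theta:=\frac AN\,\mu^2 .
\]
By \eqref{tame} and Lemma \ref{le:size}, $\tn w\lesssim1$.

\begin{lemma}\label{le:flux}
For every interval $I'\subset I$ and every smooth $f$,
\[
\Big|\int_{I'}\Phi_3(f)\,dt\Big|\lesssim\Theta\,\tn f^3,\qquad\Big|\int_{I'}\Phi_4(w)\,dt\Big|\lesssim\delta\,\Theta .
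\]
\end{lemma}

\begin{proof}
We may assume $\tn f\lesssim1$, and we take $f=w$ for the second bound. Split $f=l+h$ with $l=S_{N/4}f$. Then $Pf=Ph$ and $\|h\|_{\cX}\lesssim\min\{\mu,A/N\}$. Expand $\cN_i(l+h)$. The monomials without $h$ have frequency below $N$ and do not contribute. Three kinds of terms remain.

\emph{Terms containing $\beta$.} They are bounded by $N^{-2}\mu$ times the $L^1_tL^2_x$ norm of a monomial containing $h$. We put that factor in $L^3$. For $\cN_2$ the norm is $\lesssim A\mu$, since $H^1\subset L^6$. For $\cN_3(w)$ it is $\lesssim\|w\|_{L^{12}}^2\mu\lesssim\delta^2\mu$.

\emph{Terms without $\beta$, at least quadratic in $h$ inside $\cN_i$.} For $\Phi_3$ they are $\lesssim\|h\|_{\cX}^3\lesssim\Theta$, using $L^3$. For $\Phi_4$ we put three high frequency factors in $L^{36/11}$ and the remaining one in $L^{12}$, obtaining $\delta\Theta$.

\emph{Terms without $\beta$, linear in $h$ inside $\cN_i$.} They add up to $2\Im\langle W_1h+W_2\bar h,Ph\rangle$, where
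\[
(W_1,W_2)=\lambda(4\Re l,\,2l)\ \text{ for }\Phi_3,\qquad(W_1,W_2)=\lambda(2|l|^2,\,l^2)\ \text{ for }\Phi_4 .
\]
Since $W_1$ is real, $2\ii\Im\langle W_1h,Ph\rangle=\langle[P,W_1]h,h\rangle$. By Lemma \ref{le:two}, it suffices to bound the $\cY$ norms of $W_1,W_2$ by $NA$ in the first case and by $\delta NA$ in the second.

In the first case we use $\partial_tl=\ii\Delta l-\ii S_{N/4}(\ii\partial_t+\Delta)f$, the bound $\|\Delta l\|_{L^3}\lesssim NA$, and Bernstein's inequality $\|S_{N/4}g\|_{L^\infty}\lesssim N^{1/2}\|g\|_{H^1}$.

In the second case $(\ii\partial_t+\Delta)w=O(\delta)$ pointwise. Thus
\[
\|l\,\partial_tl\|_{L^3}\le\|l\|_{L^{36}}\|\partial_tl\|_{L^{36/11}}\lesssim\delta NA .
\]
Moreover $l$, $N^{-1}\nabla l$ and $N^{-2}\partial_tl$ are $O(\delta)$ in $L^{36}$. Sobolev's inequality on boxes of size $N^{-2}$ in time and $N^{-1}$ in space gives $\|l\|_{L^\infty}\lesssim N^{5/36}\delta$. So $\|l\|_{L^\infty}^2\lesssim\delta NA$ as well.
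\end{proof}

\subsection{Normal form for the period map}

\begin{proposition}\label{pr:rec}
Let $d\le3$, $N_1:=N_0\,\mathcal G_{\lambda_0}(T,\delta)$ and $a=1$. For $N\ge N_1$,
\begin{equation}\label{rec}
\mu(2N)^2\lesssim\|u(t_0)_{>N}\|_{L^2}^2+(N_1/N)^a\,\mu(N/512)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $z^k$ be the value of $z$ at time $t_k$, defined with the phase $\gamma_k$. By Lemma \ref{le:size}, $\gamma_{k+1}-\gamma_k=O(\delta^2)$ modulo $2\pi$. A change of phase affects $\langle Pz,z\rangle$ only through the terms containing $\beta$, hence by $O(\delta^2N^{-2}\mu^2)=O(\delta\Theta)$.

By \eqref{flux} and Lemma \ref{le:flux}, $\langle Pz,z\rangle$ varies by $O(\Theta)$ within each period. Its total change up to any time is thus $O(T\Theta)$. Since $TA=\delta TN_0$, this proves \eqref{rec} when $\mathcal G_{\lambda_0}=1+\delta T$.

Now let $\lambda_0$ be non-resonant. It suffices to improve the total change to $O((1+\delta T)\Theta)$. On functions of mean zero put
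\[
\|\zeta\|_Z:=A^{-1}\|\zeta\|_{H^1}+\mu^{-1}\|\zeta_{>N/8}\|_{L^2},\qquad\mathsf U:=e^{-2\pi\ii\omega(D)} .
\]
Then $\mathsf U$ is an isometry of $Z$, and $\|z^k\|_Z\lesssim1$. Let $w_\zeta$ be the mean zero solution of $\ii\partial_tw+\Delta w=\lambda(w+\bar w)$ whose variable $z$ equals $\zeta$ at the left endpoint of $I$. Define
\[
F(\zeta):=\int_I\Phi_3(w_\zeta)\,dt .
\]
This cubic form does not depend on $k$. By Lemma \ref{le:flux} and polarization, the associated real trilinear form has norm $O(\Theta)$ on $Z$.

By H\"older's inequality, Lemma \ref{le:size} and \eqref{tame},
\[
\|\cN(w)\|_{L^1_tH^1_x}\lesssim\delta A,\qquad\|\cN(w)_{>N/8}\|_{L^1_tL^2_x}\lesssim\|w\|_{L^6}\|w_{>N/64}\|_{\cX}\lesssim\delta\mu .
\]
Together with Gronwall's lemma and the bounds on the mean of $w$, this gives $\tn{w-w_{z^k}}\lesssim\delta$ on $I_k$. Using Lemma \ref{le:flux} and polarization again, we obtain
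\begin{equation}\label{map}
\|z^{k+1}-\mathsf Uz^k\|_Z\lesssim\delta,\qquad\langle Pz^{k+1},z^{k+1}\rangle-\langle Pz^k,z^k\rangle=F(z^k)+O(\delta\Theta).
\end{equation}

Each monomial of $F$ involves three nonzero frequencies with $\pm n_1\pm n_2\pm n_3=0$. One of them has size at least $N$, so two have size at least $N/2$. Composition with $\mathsf U$ multiplies the monomial by $e^{-2\pi\ii\varphi}$, where
\[
\varphi=\pm g_{n_1}\pm g_{n_2}\pm g_{n_3},\qquad g_n:=\omega_n-|n|^2=\lambda+O(|n|^{-2}).
\]
Each $g_n$ is $1$-Lipschitz in $\lambda$. Up to a sign and an error $O(\delta+N^{-2})$, the number $\varphi$ therefore lies in the compact set
\[
\{0,\pm2\lambda_0\}+\big(\{g_n(\lambda_0):n\ne0\}\cup\{\lambda_0\}\big).
\]
If this set contained an integer, $\lambda_0$ would solve a nontrivial equation of degree at most two over $\Q$. As $N\ge\delta^{-1/s}$, for small $\delta$ we conclude that $\operatorname{dist}(\varphi,\Z)\ge c_0(\lambda_0)>0$.

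Choose a smooth $1$-periodic function $\sum_lc_le^{-2\pi\ii l\varphi}$ that equals $(e^{-2\pi\ii\varphi}-1)^{-1}$ when $\operatorname{dist}(\varphi,\Z)\ge c_0$. The cubic form $G=\sum_lc_l\,F\circ\mathsf U^l$ has norm $O(\Theta)$ on $Z$. The identity $G\circ\mathsf U-G=F$ holds monomial by monomial, hence on $Z$ by density. By \eqref{map},
\[
F(z^k)=G(z^{k+1})-G(z^k)+O(\delta\Theta).
\]
Summing over $k$, and adding $O(\Theta)$ for the last incomplete period, gives the total change $O((1+\delta T)\Theta)$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:NLSslow}}\label{sec:end}
We first establish \eqref{rec} for $d\ge4$, with
\[
a=1/\kappa,\qquad A=N_0=X^{1/s},\qquad N_1=N_0\,\mathcal G_{\lambda_0}(T,\delta).
\]
Let $p=2+a$, so that $p<2(d+2)/d\le3$. Split $u=l+h$ with $l=S_{N/4}u$ in
\[
\tfrac d{dt}\langle Pu,u\rangle=2\lambda\Im\langle|u|^2u,Pu\rangle .
\]
The functions $l,h,Ph$ are bounded, and $\|h\|_{\cX}\lesssim\min\{\mu,A/N\}$ by \eqref{tame}, where again $\mu=\mu(N/512)$. Within one period, the terms with at least three high frequency factors contribute $\lesssim\|h\|_{\cX}^p\lesssim(A/N)^a\mu^2$. Those with two obey the same bound by Lemma \ref{le:two}, because
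\[
\|\partial_tl\|_{L^r}\lesssim1+\|\Delta l\|_{L^p}^{a}\|\Delta l\|_{L^\infty}^{1-a}\lesssim N^2(A/N)^a .
\]
Those with one vanish. Summing over $O(T)$ periods gives \eqref{rec}.

In every dimension we now have \eqref{rec}, $\mu(N)\lesssim A/N$ and $AN_0^{s-1}=X$. Iterate \eqref{rec} a fixed number $k>2s/a$ of times. For some $C_1=C_1(k)$ and all $N\ge C_1N_1$,
\[
\mu(N)^2\lesssim\|u(t_0)_{>N/C_1}\|_{L^2}^2+(N_1/N)^{2s}A^2/N^2 .
\]
For smaller $N$ use $\mu(N)\lesssim A/N$. Summing over dyadic $N\ge1$, and recalling that $s>1$,
\[
\|u(t_{k_*})\|_{H^s}^2\lesssim1+\sum_NN^{2s}\mu(N)^2\lesssim X^2+A^2N_1^{2s-2}\lesssim X^2\,\mathcal G_{\lambda_0}(T,\delta)^{2s-2}.
\]
This proves Theorem \ref{th:NLSslow}. \qed

\appendix
\section{Estimates in Sobolev and Campanato spaces}

We record the classical estimates used above. Let $s>1$ and let $F$ be smooth with $F(0)=0$. Then, see \cite[Chapter 2]{BCD},
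\begin{equation}\label{Moser}
\|fg\|_{H^s}\lesssim\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^\infty},\qquad\|F(f)\|_{H^s}\le C(F,\|f\|_{L^\infty})\|f\|_{H^s}.
\end{equation}
If $F$ vanishes to second order, writing $F(f)=fF_1(f)+\bar fF_2(f)$ gives an extra factor $\|f\|_{L^\infty}$. Bony's decomposition also gives
\begin{equation}\label{prod}
\|f\nabla g\|_{H^{s-1}}\lesssim\|f\|_{L^\infty}\|\nabla g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_* .
\end{equation}
Indeed, since $s-1>0$, the first term bounds the remainder and the paraproduct with $f$ at low frequency. For the other paraproduct one uses $\|S_N\nabla g\|_{L^\infty}\lesssim N\|g\|_*$. Note that $\|g\|_*\lesssim\|g\|_{L^\infty}$.

For a real vector field $b$ of mean zero and $\sigma>0$,
\begin{equation}\label{KP}
\big|\Re\langle b\cdot\nabla f,f\rangle_{H^\sigma}\big|\lesssim\Big(\|\nabla b\|_{L^\infty}\|f\|_{H^\sigma}+\min\big\{\|b\|_{H^\sigma}\|\nabla f\|_{L^\infty},\,\|b\|_{H^{\sigma+1}}\|f\|_{L^\infty}\big\}\Big)\|f\|_{H^\sigma}.
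\end{equation}
The first alternative follows from the Kato--Ponce commutator estimate \cite{KP} for $\langle D\rangle^\sigma$. For the second, write $b\cdot\nabla f=\operatorname{div}(bf)-f\operatorname{div}b$ and use the same estimate for the operators $\langle D\rangle^\sigma\partial_k$, see \cite[Section 3.6]{Tay}.

\begin{lemma}\label{le:camp}
Let $\theta$ be smooth on $\R^d$, with $\osc(\theta,B)\le\eta$ for all balls of radius at most $r$. For any such ball, $R\ge1$ and $p<\infty$,
\begin{equation}\label{camp}
\Big(\frac1{|RB|}\int_{RB}|\theta-\ell_B|^p\Big)^{1/p}\lesssim_pR^2\eta .
\end{equation}
Consequently $\|\Delta_N\theta\|_{L^\infty}+N^{-2}\|\nabla^2S_N\theta\|_{L^\infty}\lesssim\eta$ for $N\gtrsim1/r$. If $\theta$ is periodic and $r=1$, then $\|\theta\|_*+\|\Pi\theta\|_{L^p}\lesssim_p\eta$.
\end{lemma}

\begin{proof}
This is Campanato's argument. Take two balls of radius comparable to $r'\le r$ with a large overlap. Their affine projections differ by $O(\eta)$ on these balls, and their gradients differ by $O(\eta/r')$. Summing over dyadic scales, we see that $\theta-\ell_B$ has BMO norm $O(\eta)$ on $B$. The John--Nirenberg inequality gives \eqref{camp} for $R=1$, and chains of $O(R)$ balls give the general case.

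The kernels of $\Delta_N$ and $\nabla^2S_N$ decay rapidly at scale $1/N$ and annihilate affine functions, which gives the second claim. For the last one, apply \eqref{camp} to a ball containing several periods; periodicity then forces $|\nabla\ell_B|\lesssim\eta$.
\end{proof}

\end{document}
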